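\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\wt}{\widetilde}
\newcommand{\cusp}{\operatorname{cusp}}
\newcommand{\ev}{\mathrm{ev}}
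\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{The genus of Severi curves of rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the geometric genus and the irreducible components of every Severi curve of rational bisections on a general rational elliptic surface. The genus is given by an explicit $q$-series related to Hurwitz class numbers. For bisections of arithmetic genus $g$ it has order exactly $g^5$, which sharpens the bound $O(g^{12+\epsilon})$ of Greer, Helfer and Sheridan and answers their question. Along the way we prove their conjectures on transversality of sections and on collision multiplicities.
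\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a line bundle on a smooth complex projective surface $S$.

\begin{defn}
The \emph{Severi variety} $V(S,L)\subset|L|$ is the closure of the set of irreducible rational members of $|L|$.
\end{defn}

These varieties are irreducible for the plane \cite{Harris} and, with exceptions in degree one, for del Pezzo surfaces \cite{Testa}. Greer, Helfer and Sheridan \cite{GHS} took up the next case, a rational elliptic surface $\pi\colon R\to\P^1$ with fiber class $F$. Here $V(R,L)$ is a curve when $L\cdot F=2$, that is, when $L$ is a \emph{bisection} line bundle. The members of $|L|$ then have arithmetic genus $g=L^2/2$. One calls $L$ \emph{Weierstrass} if $L\in2\Pic R+\Z F$, and \emph{ordinary} otherwise.

Let $\wt V$ be the normalization of $V(R,L)$, let $c$ be the number of its components, and let $p$ be its geometric genus, the sum of the genera of the components.

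\begin{que}[{\cite[Question 1.3]{GHS}}]\label{que}
Determine $p$ and $c$.
\end{que}

The main estimate of \cite{GHS} is $p=O(g^{12+\epsilon})$. It is improved there to $O(g^{10+\epsilon})$ conditionally on a conjecture. We answer Question \ref{que} for all $L$ on a general $R$, meaning one in a dense Zariski open set that depends on $L$.

Write $\Phi[n]$ for the coefficient of $q^n$ in a series $\Phi$. Put $D=q\,\frac d{dq}$ and $\sigma_k^*(n)=\sigma_k(n)-\sigma_k(n/2)$, where divisor sums vanish at non-integers, and let $E_2,E_4$ be the normalized Eisenstein series. Set
\[
\Theta=2\sum_{j\ge1}\sigma_3^*(j)q^j,\quad\delta=0\quad(L\text{ ordinary});\qquad
\Theta=E_4(q^4),\quad\delta=1\quad(L\text{ Weierstrass}),
\]
and define
\begin{gather*}
\vartheta_\pm=\sum_{k\in\Z}(\pm1)^kq^{2k^2},\qquad
\cG=\sum_{a,b\ge1}\gcd(a,b)\,q^{2ab},\qquad
\cM=\sum_{\substack{a,b\ge1\\a\equiv b\ (2)}}\min(a,b)\,q^{2ab},\\
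\cA=\tfrac14\big(D\Theta-E_2(q^2)\Theta\big),\qquad
\cN=\frac{4\cA-8\cM\Theta-\delta\vartheta_-^{12}}{8\vartheta_+}.
\end{gather*}
Throughout, $n=g+2$.

\begin{thm}\label{thm:genus}
For $R$ general and $g\ge0$,
\[
2p-2c=\Big(\tfrac92\cA-\tfrac12(D\Theta-\Theta)-6\cG\Theta-6\cN
+\delta\big(21\vartheta_+-\tfrac32\vartheta_--\tfrac{33}4\vartheta_+^2\big)\Big)[n].
\]
\end{thm}

\begin{thm}\label{thm:components}
Let $R$ be general and $g\ge0$. If $L$ is ordinary, then $c$ is the number of odd $k\ge1$ with $k^2\mid n$ and $k^2<n$. If $L$ is Weierstrass, then
\begin{align*}
c={}&\#\{k\ge1: n/k^2\in\{4,6,8,\dots\}\}
+135\,\#\{k\ge2\text{ even}: n/k^2\in\{2,4,6,\dots\}\}\\
&+120\,\#\{k\ge2\text{ even}: n/k^2\in\{3,5,7,\dots\}\}.
\end{align*}
\end{thm}

Thus reducible Severi curves exist on a general $R$, as predicted in \cite[Conjecture 1.2]{GHS}, although irreducible ones occur for arbitrarily large $g$. The two theorems also determine the genus of each individual component, by the decomposition \eqref{eq:decomp} below.

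\begin{cor}\label{cor:growth}
For $R$ general,
\[
p=\begin{cases}
\frac9{16}\sigma_5^*(n)+O(n^{9/2})&L\text{ ordinary},\\[2pt]
\frac{27}2\sigma_5(n/2)+270\,\sigma_5(n/4)+O(n^{9/2})&L\text{ Weierstrass}.
\end{cases}
\]
On an arbitrary rational elliptic surface, $p$ is at most its value on a general one. Hence $p=O(g^5)$ on every $R$, and the exponent $5$ is optimal.
\end{cor}

Taking the branch divisor of a bisection defines a morphism $f\colon\wt V\to\Sym^2\P^1=\P^2$. Let $\Delta$ be the diagonal conic. The cycles parametrized by $f^{-1}(\Delta)$ are called \emph{telltales} in \cite{GHS}. We need the following two statements about them, which are Conjectures 6.6 and 6.7 there.

\begin{thm}\label{thm:telltales}
\begin{enumerate}
\item[(i)] On a very general $R$, distinct sections meet transversely.
\item[(ii)] Let $R$ be general, $N$ a nodal fiber, and $s_1,s_2$ sections with $s_1+s_2+mN\in|L|$, $m\ge1$. The part of $f^*\Delta$ lying over this cycle has degree $2\sigma_1(m)$ if $s_1\ne s_2$. If $s_1=s_2$, its degree is $\sigma_1(m)-1$ or $\sigma_1(m)$, according as $m$ is or is not a square.
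\end{enumerate}
\end{thm}

Here is an outline. A point of $\P^2\smallsetminus\Delta$ defines a K3 double cover of $R$, and $f(\wt V)$ is a Noether--Lefschetz curve for this family. A bound through the arithmetic genus of this plane curve counts all of its many nodes. We apply adjunction to one branch at a time instead. Each branch is the zero locus of a period, and a Poincar\'e residue expresses $p$ linearly in three numbers: the degree of $f$, the number of points over $\Delta$, and the number of certain orbifold points. The first two come from a local model for telltales, and the third from comparing smooth fibers with nodal ones. For Theorem \ref{thm:components}, Eichler's criterion gives irreducibility as $R$ varies, and we show that the components have no monodromy.

The K3 family, the map $f$, and the conditional formula for its degree are due to \cite{GHS}. Hulek and Sch\"utt \cite{HS} constructed irreducible families of such K3 surfaces with an anti-invariant section, and Pesatori \cite{Pesatori} used multiples of that section to produce further rational bisections. Multiples are also the source of reducibility here. Ulmer and Urz\'ua \cite{UU} proved Theorem \ref{thm:telltales}(i) for the zero section and the multiples of a minimal section. For one-parameter families of rational plane curves, the genus was computed by adjunction by Pandharipande \cite{Pandharipande}. We do not treat multisections of degree three or more.

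The first values are as follows, with $d=\deg f^*\O(1)$.
\[
\begin{array}{c|ccccccc|ccc}
&\multicolumn{7}{c|}{\text{ordinary}}&\multicolumn{3}{c}{\text{Weierstrass}}\\
g&0&1&2&3&4&5&6&2&4&6\\\hline
d&4&40&192&624&1616&3600&7168&198&1464&8136\\
c&1&1&1&1&1&1&1&1&1&136\\
p&0&3&61&313&1013&2653&5985&79&769&7597
\end{array}
\]
As a check, for $g=1$ the Severi curve is the dual of a plane quartic. For $g=4$ and $L$ Weierstrass, $\wt V$ is an \'etale cover of degree $2^8$ of the genus $4$ curve of nonzero $2$-torsion points, and $769=1+3\cdot2^8$.

\section{Preliminaries}

All elliptic surfaces are smooth and relatively minimal, and have a zero section $Z$. For their general theory and for K3 surfaces we refer to \cite{BHPV}.

\subsection{Elliptic surfaces}\label{ss:elliptic}

Suppose $R$ has irreducible fibers. Then $\Lambda=\MW(R)$ is the $E_8$ lattice. Let $Q$ be half its norm and $s_z$ the section corresponding to $z\in\Lambda$, so that $s_z\cdot s_{z'}=Q(z-z')-1$. The \emph{trace} of $L$ is the element $\xi\in\Lambda$ such that $L\sim s_\xi+Z$ on the generic fiber. The pair $(\xi,n)$ determines $L$, and
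\begin{equation}\label{eq:class}
L=s_{z_1}+s_{z_2}+mF\quad\Longleftrightarrow\quad \xi=z_1+z_2\ \text{ and }\ n=Q(z_1-z_2)+2m.
\end{equation}
Translations change $\xi$ by $2\Lambda$, so $\wt V=\wt V_{n,\mu}$ depends only on $n$ and $\mu=\xi+2\Lambda$. Here $n\equiv Q(\mu)\pmod2$, and $L$ is Weierstrass exactly when $\mu=0$. Of the nonzero classes in $\Lambda/2\Lambda$, $120$ contain a vector with $Q=1$ and the other $135$ contain one with $Q=2$.

We use the following standard facts on any rational elliptic surface \cite[II.1, II.3]{Kollar}. Every irreducible rational bisection moves, and a general member of a family of them is free. So each maximal family has dimension one. The normalization map of its general member has a one-dimensional space of first order deformations modulo reparametrization. The general member avoids any given finite set and meets any given reduced curve transversely.

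\subsection{Marked surfaces}

Let $\cU\subset(\P^2)^8$ be the set of tuples of distinct points with no four on a line and no seven on a conic. Its complement has codimension two, so $\cU$ is simply connected. Blowing up the eight points gives a weak del Pezzo surface of degree one, and blowing up its anticanonical base point gives $R$. This is a smooth family over $\cU$ with constant Picard lattice. All fibers of $\pi$ are reduced, because a cubic through the eight points cannot have a multiple line or a triple point. Let $\cU^0$ be the open set where $R$ has twelve nodal fibers $N_i$. We denote their base points by $\tau_i$.

\begin{lem}\label{lem:transverse}
On a very general $R$, distinct sections meet transversely, and only on smooth fibers.
\end{lem}

\begin{proof}
By translation, consider $s_z$ and $Z$ with $z\ne0$. The pairs $(R,t)$, with $t$ in the base of $\pi$, form a $\P^1$-bundle over $\cU^0$. The fiber over $t$ is a plane cubic $E$ containing the eight points $p_i$ in its smooth locus. Regard $z$ as a class $m_0H-\sum m_iE_i$ orthogonal to the canonical class of the del Pezzo surface. Then some $m_i$ with $i\ge1$ is nonzero, and $s_z(t)\in\Pic^0E$ is $\O_E(m_0)(-\sum m_ip_i)$. Moving $p_i$ along $E$ changes this with nonzero derivative. So the hypersurface $s_z(t)=0$ is smooth and contains no component of the locus where $E$ is nodal. Generic smoothness of its projection to $\cU^0$ finishes the proof.
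\end{proof}

This proves Theorem \ref{thm:telltales}(i).

\subsection{Quasi-modular forms}\label{ss:forms}

Let $\Theta_\mu=\sum_{z\in\mu}q^{Q(z)}$. Then $\Theta_0=E_4(q^4)$, and for $\mu\ne0$ the series $\Theta_\mu$ consists of the terms of $2\sum\sigma_3^*(j)q^j$ with $j\equiv Q(\mu)\pmod 2$; see \cite[Proposition 6.10]{GHS}. The series $\vartheta_\pm$, $\cG$, $\cM$ and $E_2(q^2)$ involve only even powers of $q$. So we may, and do, take $\Theta=\Theta_\mu$ in Theorem \ref{thm:genus}.

The series $D\Theta-\frac13E_2\Theta$ and $E_2(q^m)-\frac1mE_2$ are modular. Hence $\cA+\frac18D\Theta$ is modular of weight $6$. For the two series $\Theta$ of the introduction it is a form on $\Gamma_0(2)$ in the variable $q$, respectively $q^2$, so two coefficients determine it. This gives
\begin{equation}\label{eq:A}
\cA[n]=\begin{cases}
\frac14\big(\sigma_5^*(n)-n\sigma_3^*(n)\big)&\mu\ne0,\\[2pt]
6\sigma_5(n/2)+120\sigma_5(n/4)-30n\,\sigma_3(n/4)&\mu=0.
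\end{cases}
\end{equation}

Let $\cH=\sum_{m\ge0}H(m)q^{2m}$, where $H$ is the Hurwitz class number and $H(0)=-\frac1{12}$. Put $\lambda(m)=\sum_{ab=m}\min(a,b)$. The classical relations of Kronecker--Hurwitz and Eichler are
\[
\sum_kH(4m-k^2)+\lambda(m)=2\sigma_1(m),\qquad
2\sum_kH(m-k^2)+\lambda(m)=\tfrac23\sigma_1(m)\quad(m\text{ odd}).
\]
Together they say that
\begin{equation}\label{eq:hurwitz}
2\vartheta_+\cH+\cM=-\tfrac16E_2(q^8)+\tfrac23\sum_{m\text{ odd}}\sigma_1(m)q^{2m},
\end{equation}
and the last sum is modular of weight $2$.

\section{Noether--Lefschetz theory}

\subsection{K3 double covers}

Let $R\in\cU^0$. The divisors containing $\tau_i$ form a line $\ell_i\subset\P^2$ tangent to $\Delta$. For $\fb\in\P^2\smallsetminus\Delta$, let $C\to\P^1$ be the double cover branched over $\fb$, and let $X=X_\fb$ be the minimal resolution of $R\times_{\P^1}C$. This is an elliptic K3 surface with a covering involution $\iota$. It has one exceptional curve $e_i$ for each line $\ell_i$ through $\fb$.

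The fiber class and the sections coming from $R$ span a lattice $M\cong U\oplus E_8(-2)$. Put $T=M^\perp\subset H^2(X,\Z)$. We have $e_i\in T$. The involution $\iota$ acts as $+1$ on $M$ and the $e_i$, and as $-1$ on their orthogonal complement.

Suppose $\fb$ lies on no $\ell_i$. Then $X$ has irreducible fibers, so $\MW(X)$ is torsion-free. If a multiple of a section $P$ lies in $\Lambda$, then $P-\iota P$ is torsion, so $P\in\Lambda$. Hence $M$ is primitive. It follows that $T^\vee=H^2(X,\Z)/M$ and $T^\vee/T\cong\Lambda/2\Lambda$, and that $T\cong U^2\oplus E_8(-2)$ by \cite{Nikulin}. Let
\[
T_{n,\mu}=\{v\in T^\vee: v^2=-n,\ v\text{ has class }\mu\}.
\]

\begin{lem}\label{lem:dictionary}
For $\fb$ on no $\ell_i$, the irreducible rational curves in $|L|$ whose normalization is branched over $\fb$ correspond bijectively to pairs $\pm v$ of Hodge classes in $T_{n,\mu}$.
\end{lem}

\begin{proof}
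A rational bisection $B$ branched over $\fb$ pulls back to two sections $P\ne\iota P$, and every section not in $\Lambda$ arises so. The image of $P$ in $T^\vee$ is $v=\frac12([P]-[\iota P])$. From $([P]+[\iota P])^2=4g$ we get $v^2=-n$. The class of $v$ matches that of $\frac12([P]+[\iota P])$ in $M^\vee/M$, which is the trace of $B$ modulo $2\Lambda$. The Hodge classes in $T^\vee$ form the group $\NS(X)/M=\MW(X)/\Lambda$. Finally, a coset of $\Lambda$ of class $\mu$ contains exactly one section of trace $\xi$.
\end{proof}

Represent $\fb$ by a binary quadratic form $\phi$. The holomorphic $2$-form on $X$ is $\omega=dt\wedge\varpi/\sqrt{\phi}$, where $\varpi$ is the relative $1$-form of $R$ vanishing over $t=\infty$. The \emph{period} $\Pi_v=(v,\omega)$ is homogeneous of degree $-\frac12$ in $\phi$, and it vanishes exactly when $v$ is a Hodge class.

\subsection{The period map}

Let $\cB$ be the ten-dimensional variety of pairs $(R,\fb)$ with $R\in\cU^0/\mathrm{PGL}_3$ and $\fb\notin\Delta$. A \emph{chart} is obtained from a small neighborhood in $\cB$, or in one of its fibers $\P^2\smallsetminus\Delta$, by extracting square roots $u_i$ of the equations of the lines $\ell_i$ through its center. At most two lines occur. By simultaneous resolution, the $X_\fb$ form a smooth family over a chart. The deck group $W$ of the chart acts on $T$ through the reflections in the $e_i$.

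Let $\D$ be the period domain of $T$, and $\Gamma$ the group of isometries of $T$ acting trivially on $T^\vee/T$.

\begin{lem}\label{lem:torelli}
The period map $\cB\to\D/\Gamma$ is an open embedding, and the stabilizer of a period in its image is $\pm W$. Each chart of $\cB$ maps to $\D$ by a local isomorphism.
\end{lem}

\begin{proof}
An element of $\Gamma$ matching the periods of two points of $\cB$ extends to a Hodge isometry that is the identity on $M$. The pullback of the ample class $Z+2F$ lies in $M$ and is nef and big, and the only curves orthogonal to it are the $e_i$. By the Torelli theorem, after composing with an element of $W$ the isometry is induced by an isomorphism. This isomorphism commutes with $\iota$, because it does so on cohomology. It therefore descends to an isomorphism of marked rational elliptic surfaces preserving $\fb$. So the two points coincide, and the isomorphism is $1$ or $\iota$.

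This proves injectivity and the claim about stabilizers. The period map is algebraic by Borel's theorem, and both varieties are normal of dimension ten, so it is an open embedding. The map from a chart to $\D$ is $W$-equivariant, finite and generically injective, so it is a local isomorphism.
\end{proof}

\subsection{Local equations for $\wt V$}

For linearly independent $v_1,\dots,v_j\in T^\vee$, the hyperplanes $v_i^\perp$ meet transversely in $\D$. By Lemma \ref{lem:torelli} and Sard's theorem, every $R$ outside a set of measure zero has the following property.
\begin{quote}
$(*)$ If $v_1,\dots,v_j$ are independent Hodge classes at a point of a chart of $\P^2\smallsetminus\Delta$, then $d\Pi_{v_1},\dots,d\Pi_{v_j}$ are independent there.
\end{quote}
The invariants that we compute are constant on a dense Zariski open subset of $\cU^0$. So from now on we assume that $R$ lies in this subset and satisfies $(*)$ and Lemma \ref{lem:transverse}.

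By $(*)$, $\Pi_{e_i}$ is a unit times $u_i$. The only periods vanishing along $\ell_i$ are those of $\Q e_i\cap T^\vee=\Z e_i$; this equality holds because all norms in $T^\vee$ are integers.

At $\ell_i\cap\ell_j$, the Hodge classes in $T^\vee$ are exactly $\Z e_i+\Z e_j$. Indeed, by $(*)$ they lie in the rational span. By integrality of norms, the only possible enlargement contains $\frac12(e_i+e_j)$. The period of this class would vanish at points off the lines, and Lemma \ref{lem:dictionary} would give a curve of arithmetic genus $-1$.

A general member of any component of $V(R,L)$ has its branch divisor off the lines, by \S\ref{ss:elliptic}. Hence, over the neighborhood underlying a chart,
\begin{equation}\label{eq:local}
\wt V=\Big(\bigsqcup_{\pm v}\{\Pi_v=0\}\Big)\Big/W,
\end{equation}
where $v$ runs over the elements of $T_{n,\mu}$ that are not multiples of an $e_i$. To see this, note that both sides are normal and finite over the base, and that they agree off the lines by Lemma \ref{lem:dictionary}.

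Let $\wt V^\prim_{n,\mu}$ be the union of the components on which $v$ is primitive in $T^\vee$. Since $\Pi_{kv}=k\Pi_v$, we have, compatibly with $f$,
\begin{equation}\label{eq:decomp}
\wt V_{n,\mu}\cong\bigsqcup_{k\ge1}\ \bigsqcup_{k\mu'=\mu}\wt V^\prim_{n/k^2,\mu'}.
\end{equation}
A term is empty unless $n/k^2$ is an integer congruent to $Q(\mu')$ modulo $2$.

\section{Telltales}\label{sec:telltales}

\subsection{Gluing sections}

Fix $\tau\in\P^1$ and an affine coordinate $t$ vanishing at $\tau$. Near $2\tau\in\Delta$, the double covers are the conics
\[
C:\ xy=\epsilon,\qquad t=x+y+t_0.
\]
Here $\phi=(t-t_0)^2-4\epsilon$ and $\omega=\frac{dx}x\wedge\varpi$, the involution $\iota$ exchanges $x$ and $y$, and $\Delta=\{\epsilon=0\}$. Fix a small $r>0$. For $(t_0,\epsilon)$ near the origin, cover $C$ by
\[
C_0=\{|x|,|y|<2r\},\qquad C_1=\{|x|>r/2\},\qquad C_2=\{|y|>r/2\}.
\]

For $\fb$ off the lines, the sheaf $\cE$ of holomorphic sections of $X\to C$ lies in the exponential sequence \cite[V.9]{BHPV}
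\[
0\to\mathbb L\to\Lie\xrightarrow{\exp}\cE\to0,\qquad \mathbb L=R^1\pi_*\Z,\quad\Lie=R^1\pi_*\O_X.
\]
We have $H^1(C,\mathbb L)=F^\perp/\Z F$, and the connecting map sends a section $P$ to the class of $P-Z$. The map from $H^1(C,\mathbb L)$ to $H^1(C,\Lie)=H^2(X,\O_X)$ is the period. Using $\varpi$, we identify $\Lie$ with the sheaf of functions vanishing at $x=\infty$ and $y=\infty$.

A \emph{gluing datum} consists of sections $s_1,s_2$ of $R$, a section $w\in\cE(C_0)$, and logarithms $\lambda_i$ of $s_i-w$ on the annuli $C_0\cap C_i$. It is a \v Cech cocycle for the complex $\Lie\to\cE$. So it defines a class in $H^1(C,\mathbb L)$, and hence a class $v\in T^\vee$, which is locally constant in families. By Serre duality, up to a fixed nonzero factor,
\begin{equation}\label{eq:period}
\Pi_v=\langle\lambda_1\rangle-\langle\lambda_2\rangle,
\end{equation}
where $\langle\ \rangle$ is the constant term of a Laurent series in $x$, respectively $y$.

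When $\Pi_v=0$, splitting the Laurent series gives $\lambda_i=h_0-h_i$ with $h_i\in\Lie(C_i)$. Then $w+\exp h_0$ and the $s_i+\exp h_i$ glue to a section $P$ of class $v$. If the $\lambda_i$ converge to holomorphic functions on the disc as $(t_0,\epsilon)\to0$, the same splitting shows that $h_1,h_2\to0$. The next lemma gives the converse.

\begin{lem}\label{lem:converge}
Along a branch of $\wt V$ over $2\tau$, after a base change, there are sections $s_1,s_2$ of $R$ such that $P=s_i+\exp h_i$ on $C_i$ with $h_i\to0$ locally uniformly.
\end{lem}

\begin{proof}
The stable limit of the maps $C\to R$ has two horizontal components. Their images are sections $s_1,s_2$, and all other nonconstant components map to singular fibers. This proves the claim away from the points of $C_i$ over the $\tau_j$. On a small disc around such a point, $P-s_i$ has a holomorphic logarithm. Near the boundary, this logarithm differs from $h_i$ by a monodromy invariant element of $\mathbb L$, which extends over the disc. So $h_i$ extends as well, and the maximum principle applies.
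\end{proof}

\subsection{Simple telltales}

\begin{prop}\label{prop:simple}
Let $\tau$ be a regular value of $\pi$. The points of $\wt V$ over $2\tau$ correspond to the unordered pairs of distinct sections that meet over $\tau$ and have sum in $|L|$. At each of them $\Pi_v$ is holomorphic in $(t_0,\epsilon)$ with $\partial\Pi_v/\partial t_0\ne0$. In particular $f$ is transverse to $\Delta$ there.
\end{prop}

\begin{proof}
The obstruction to a logarithm of $P$ on $C_0$ lies in $H^1(C_0,\mathbb L)$. It can be tested on $|x|=r$, where it vanishes by Lemma \ref{lem:converge}. So $P$ comes from a datum with $w=0$, in which $\lambda_i(t)$ is a logarithm of $s_i$ on a disc. Put $\lambda=\lambda_1-\lambda_2$. Then
\[
\Pi_v=\langle\lambda(x+\epsilon/x+t_0)\rangle
\]
is holomorphic and equals $\lambda(t_0)$ on $\epsilon=0$. It vanishes at the origin exactly when $s_1(\tau)=s_2(\tau)$ and $\lambda$ is the logarithm of $s_1-s_2$ with $\lambda(0)=0$. If $s_1=s_2$, then $\Pi_v\equiv0$, so $v=0$, which is excluded. Otherwise $\lambda'(0)\ne0$ by Lemma \ref{lem:transverse}. Conversely, each such pair yields by gluing one smooth branch, with limit cycle $s_1+s_2$.
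\end{proof}

\subsection{Non-simple telltales}

Now let $\tau=\tau_i$ and $N=N_i$. Write $t_0=\alpha+\beta$ and $\epsilon=\alpha\beta$, so that $t=(x+\alpha)(x+\beta)/x$. The $(\alpha,\beta)$-plane is a double cover of a neighborhood of $2\tau$, branched along $\ell_i$. The equations of $\ell_i$ and $\Delta$ become $(\alpha-\beta)^2$ and $\alpha\beta$.

\begin{prop}\label{prop:nonsimple}
The branches over the origin of the normalized pullback of $\wt V$ to the $(\alpha,\beta)$-plane are as follows. For each triple
\[
(z,a,b),\qquad z\in\mu,\quad a,b\ge1,\quad Q(z)+2ab=n,
\]
there are holomorphic units $\Phi,\Psi$ with
\begin{equation}\label{eq:logperiod}
\Pi_v=\Phi\cdot\log(\alpha^b\beta^{-a}\Psi),
\end{equation}
and one takes the $\gcd(a,b)$ branches of $\beta^a=\Psi\alpha^b$, omitting the diagonal $\alpha=\beta$. The diagonal occurs exactly when $z=0$ and $a=b$, and no other branch is tangent to it. The limit cycle is $s_{(\xi+z)/2}+s_{(\xi-z)/2}+abN$. Exchanging $\alpha$ and $\beta$ sends $(z,a,b)$ to $(-z,b,a)$.
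\end{prop}

\begin{proof}
Near $N$ we use the Tate uniformization $\C^*/\kappa^\Z$. After scaling $t$ we have $\kappa=t+O(t^2)$, and $\varpi=\varphi(t)\,dw/w$ with $\varphi(0)\ne0$. The sections $s_i$ of Lemma \ref{lem:converge} are represented by units $w_i(t)$.

The section $P$ lifts to a function on $C_0\smallsetminus\{x=-\alpha,\ x=-\beta\}$ with monodromy in $\kappa^\Z$. The monodromy is trivial around the two punctures, since a section is represented by a unit near each. It is trivial around $|x|=r$ by Lemma \ref{lem:converge}. So $P$ is represented by a meromorphic function on $C_0$, and we multiply by a power of $\kappa$ to make its winding number on $|x|=r$ zero. It is then $w(x)$ times an exponential, where
\[
w(x)=(1+\alpha/x)^a(1+\beta/x)^{-b}
\]
for unique integers $a,b$. These integers are additive in $P$. A direct calculation gives
\begin{equation}\label{eq:ww}
w(x)w(y)=\alpha^b\beta^{-a}t^{a-b}.
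\end{equation}
Thus $P$ comes from a gluing datum with this $w$ and with
\[
\lambda_1=\varphi\log\frac{w_1}{w(x)},\qquad
\lambda_2=\varphi\log\Big(w_2\,(\kappa/t)^{a-b}\alpha^{-b}\beta^aw(y)\Big).
\]
As $t$ is symmetric in $x$ and $y$, formula \eqref{eq:period} becomes
\[
\Pi_v=\Big\langle\varphi(t)\Big(\log(\alpha^b\beta^{-a})+\log\frac{w_1}{w_2}+(a-b)\log\frac t\kappa-2\log w(x)\Big)\Big\rangle.
\]
This has the form \eqref{eq:logperiod}, with $\Phi=\langle\varphi\rangle$ and $\Psi(0,0)=w_1(0)/w_2(0)$. By Lemma \ref{lem:transverse}, $\Psi(0,0)=1$ only if $s_1=s_2$.

The locus $\alpha^b\beta^{-a}\Psi=1$ approaches the origin only if $ab>0$, or if $a=b=0$ and $s_1=s_2$. In the second case $v=0$, which is excluded. By \eqref{eq:ww}, $\iota$ sends $(s_1,s_2,a,b)$ to $(s_2,s_1,-a,-b)$, so we normalize $a,b>0$. Exchanging $\alpha$ and $\beta$ sends $(a,b)$ to $(-b,-a)$. With $z=s_1-s_2\in\Lambda$, this gives the last assertion.

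A branch can be tangent to the diagonal only if $a=b$ and $\Psi(0,0)=1$, hence $z=0$. In that case $\Psi=1$ along the diagonal, and the $a$ branches are smooth, with the $a$-th roots of unity as slopes. Conversely, on any branch other than the diagonal, exactly one determination of the logarithm in \eqref{eq:logperiod} vanishes. The $\lambda_i$ then converge to holomorphic functions on the disc, so gluing produces sections $P$ that converge to $s_i$ on $C_i$.

The limit cycle is therefore $s_1+s_2+mN$ for some $m$. By \eqref{eq:class} it remains to show that $m=ab$. Choose a third section $s$, and shrink $r$ so that $s$ is disjoint from $s_1$ and $s_2$ over the disc. Then $m$ is the number of intersections of $P$ with $s$ over $C_0$. Represent $P-s$ by a meromorphic function $\hat w$, normalized as above, and put
\[
\theta(\hat w)=(1-\hat w)\prod_{j\ge1}(1-\kappa^j\hat w)(1-\kappa^j/\hat w).
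\]
This satisfies $\theta(\kappa^k\hat w)=\pm\kappa^{-\binom k2}\hat w^{-k}\theta(\hat w)$ for $k\in\Z$. So the divisor of $\theta(\hat w)$ on $C_0$ has degree $m-\binom a2-\binom{-b}2$. Its winding numbers on $|x|=r$ and $|y|=r$ are $0$ and $-\binom{a-b}2$. The argument principle gives $m=\binom a2+\binom{-b}2-\binom{a-b}2=ab$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:telltales}(ii)]
The curve $\beta^a=\Psi\alpha^b$ meets $\alpha\beta=0$ with multiplicity $a+b$, and the diagonal meets it with multiplicity $2$. Multiplicities on $\wt V$ are half of those upstairs. So each $z$ contributes $\frac12\sum_{ab=m}(a+b)=\sigma_1(m)$, less $1$ if the diagonal is omitted. A cycle with $s_1\ne s_2$ arises from two vectors $\pm z$, and one with $s_1=s_2$ only from $z=0$.
\end{proof}

Let $\sq(n)=1$ if $\mu=0$ and $n=2k^2$ with $k\ge1$, and $\sq(n)=0$ otherwise. Thus $\sq(n)=\frac\delta2\vartheta_+[n]$ for $n\ge1$. Let $d(n)=\deg f^*\O(1)$, and let $\cusp(n)$ be the number of points of $f^{-1}(\Delta)$.

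\begin{cor}\label{cor:counts}
For $n\ge1$,
\[
d(n)=\cA[n]-6\sq(n),\qquad
\cusp(n)=\Big(\tfrac12(D\Theta-\Theta)+6\cG\Theta-\tfrac{3\delta}2(\vartheta_+-\vartheta_-)\Big)[n].
\]
\end{cor}

\begin{proof}
By \eqref{eq:class}, there are $\frac12\Theta[n]$ pairs of sections with sum in $|L|$, and each pair meets in $n-1$ points. Adding the twelve nodal fibers gives
\[
2d(n)=\tfrac12(n-1)\Theta[n]+12\sum_{m\ge1}\sigma_1(m)\Theta[n-2m]-12\sq(n),
\]
which is the first formula. For the second, we count orbits of branches under $\alpha\leftrightarrow\beta$. This involution acts freely on the triples except when $z=0$ and $a=b$. There it inverts the slopes, so it has $\lfloor a/2\rfloor$ orbits of branches other than the diagonal. Each nodal fiber thus contributes $\frac12(\cG\Theta)[n]$, less $\frac12$ if $\mu=0$ and $n=2a^2$ with $a$ odd.
\end{proof}

\section{Components of $V(R,L)$}

Fix $L$. Over a dense open set $\cU'\subset\cU^0$, the irreducible components of $V(R,L)$ form a finite covering space.

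\begin{prop}\label{prop:monodromy}
This covering is trivial.
\end{prop}

\begin{proof}
Since $\cU$ is simply connected, $\pi_1(\cU')$ is normally generated by small loops around the boundary divisors. So it suffices to treat a disc in $\cU$, with coordinate $u$, whose punctured disc lies in $\cU'$.

Take a component of $V(R_u,L)$ and let $u\to0$. The limit is a one-dimensional family of cycles on $R_0$ with rational components. Only countably many cycles are supported on sections and singular fibers. So a very general limit cycle is $B_0$ plus a vertical cycle, where $B_0$ is a general member of a family of irreducible rational bisections. The fibers of $R_0$ are reduced. By \S\ref{ss:elliptic}, the branch divisor $\fb_0$ of $B_0$ therefore avoids the critical values. The K3 double covers of the $R_u$ thus form a smooth family over a polydisc around $(0,\fb_0)$.

Choose an arc tending to this cycle, whose other points are irreducible curves $B$ lying on the given component and on no other. Their branch divisors tend to $\fb_0$. Lift the curves $B$ to sections of the K3 surfaces, with constant class $\sigma$. In the limit, $\sigma$ is the class of a lift $P_0$ of $B_0$ plus vertical curves. These vertical classes remain algebraic when $\fb$ moves and $R_0$ is fixed. Hence $\Pi_\sigma=\Pi_{P_0}$ along $u=0$.

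We claim that the differential of this function in $\fb$ is nonzero at $\fb_0$. Otherwise $\O(P_0)$ would extend along every first order deformation of $\fb_0$. So would $P_0$, since $H^1(\O(P_0))=0$. The normalization map of $B_0$ would then have two independent first order deformations, contrary to \S\ref{ss:elliptic}.

It follows that $\{\Pi_\sigma=0\}$ is a smooth family of discs over a neighborhood of $u=0$. For $u\ne0$ the elliptic fibers are irreducible, so at each point of such a disc $\sigma$ is the class of a section. Each disc therefore singles out one component of $V(R_u,L)$, and this choice is single-valued in $u$. It is the given component, since it contains the curves $B$ of the arc. So the monodromy fixes that component.
\end{proof}

\begin{prop}\label{prop:primitive}
Let $n\ge1$ and $n\equiv Q(\mu)\pmod2$. The curve $\wt V^\prim_{n,\mu}$ is empty if $n=1$ or $(n,\mu)=(2,0)$. Otherwise it is nonempty and irreducible.
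\end{prop}

\begin{proof}
In the two exceptional cases $d(n)=0$. If $n=2$ and $\mu\ne0$, then $d(n)=4$ and every class is primitive. If $n\ge3$, choose $z\in\mu$ with $Q(z)\le2$ and put $m=(n-Q(z))/2\ge1$. The triple $(z,1,m)$ gives a branch other than the diagonal. Its class is primitive, because the exponents $(a,b)$ are additive in $P$ and vanish on $\Lambda$.

The lattice $T$ contains $U^2$. By Eichler's criterion \cite[Proposition 3.3]{GrHS}, the subgroup of $\Gamma$ preserving a component $\D^+$ of $\D$ is transitive on the primitive vectors of $T^\vee$ with given norm and given class modulo $T$. Also $\Gamma$ exchanges the two components of $\D$. Consider the variety of triples $(R,\fb,\pm v)$ with $\fb$ off the lines and $v\in T_{n,\mu}$ a primitive Hodge class. By Lemma \ref{lem:torelli}, it is the image of the complement of a proper analytic subset in the connected manifold $v^\perp\cap\D^+$. So it is irreducible, and monodromy permutes the components of $\wt V^\prim_{n,\mu}$ transitively. By Proposition \ref{prop:monodromy} there is only one.
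\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
Count the nonempty terms of \eqref{eq:decomp}. If $\mu\ne0$, then $k$ is odd and $\mu'=\mu$. If $\mu=0$, then either $\mu'=0$, or $k$ is even and $\mu'$ is any of the $135$ or $120$ nonzero classes with the parity of $n/k^2$.
\end{proof}

\section{Computing the genus}

\subsection{Adjunction}

In \eqref{eq:local}, a point $(\fb,\pm v)$ has nontrivial stabilizer in $W$ in just two cases.
\begin{enumerate}
\item[(a)] The point $\fb$ lies on $\ell_i$ and on no other line, and $(v,e_i)=0$. Let $\nu(n)$ be the number of such points for a given $i$, with $\nu(n)=0$ for $n\le0$. We shall see that it does not depend on $i$.
\item[(b)] We have $\fb=\ell_i\cap\ell_j$ and $v=ae_i+be_j$ with $ab\ne0$. The product of the two reflections sends $v$ to $-v$. Over each of these $66$ points $\fb$, the number of points of $\wt V$ is $\gamma(n)=\frac\delta4(\vartheta_+-1)^2[n]$.
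\end{enumerate}
In both cases $(*)$ shows that $u_i$ is a coordinate on $\{\Pi_v=0\}$. The stabilizer has order two, and $u_i^2$ is a coordinate on $\wt V$.

\begin{prop}\label{prop:adjunction}
$2p-2c=\frac92d(n)-\cusp(n)-6\nu(n)-33\gamma(n)$.
\end{prop}

\begin{proof}
Let $\Omega_0$ be the Euler $2$-form on the space of binary quadratic forms $\phi$, and put
\[
\Omega=\frac{\Omega_0}{\operatorname{disc}(\phi)\prod_{i=1}^{12}\phi(\tau_i)^{1/2}}.
\]
It is homogeneous of degree $3-2-6=-5$, and it is holomorphic and nowhere zero on every chart. The Poincar\'e residue $\rho$ of $\Omega/\Pi_v$ along $\Pi_v=0$ is defined up to sign and has degree $-\frac92$. So $\rho^2$ is a section of $K_{\wt V}^{\otimes2}\otimes f^*\O(-9)$ on a dense open set.

By $(*)$, the form $\rho$ has no zeros or poles on the curves $\{\Pi_v=0\}$ in a chart. Hence, away from $f^{-1}(\Delta)$, the section $\rho^2$ has no zeros and has simple poles exactly at the points of types (a) and (b).

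At a simple telltale, $\Omega$ is a unit times $dt_0\wedge d\epsilon/\epsilon$. By Proposition \ref{prop:simple}, $\rho$ is a unit times $d\epsilon/\epsilon$. At a non-simple telltale, $\Omega$ is a unit times $\frac{d\alpha}\alpha\wedge\frac{d\beta}\beta$. Along each branch, \eqref{eq:logperiod} gives
\[
d\Pi_v=\Phi\cdot\Big(b\frac{d\alpha}\alpha-a\frac{d\beta}\beta+\frac{d\Psi}\Psi\Big),
\]
so $\rho$ is a unit times $d\alpha/\alpha$. Logarithmic poles remain logarithmic in the quotient by $\alpha\leftrightarrow\beta$. Thus $\rho^2$ has a double pole at every point of $f^{-1}(\Delta)$. Taking degrees gives
\[
2(2p-2c)-9d(n)=-2\cusp(n)-12\nu(n)-66\gamma(n).\qedhere
\]
\end{proof}

\subsection{Intersecting with a nodal line}

It remains to find $\nu(n)$. Fix $i$. Call a point of $f^{-1}(\ell_i)$ \emph{even} if $(v,e_i)$ is even or, when the point lies over $\Delta$, if $a\equiv b\pmod2$. Let $d_\ev(n)$ be the degree of the part of $f^*\ell_i$ supported at even points. We compute it in two ways.

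\begin{lem}\label{lem:even1}
$\displaystyle d_\ev(n)=\sum_{k\in\Z}\nu(n-2k^2)+11\gamma(n)+(\cM\Theta)[n]-\sq(n)$.
\end{lem}

\begin{proof}
Over a point of $\ell_i$ on no other line and not on $\Delta$, each pair $\pm v$ contributes $2$ to the divisor of $u_i^2$ in the chart, and so contributes $1$ on $\wt V$. The even classes are uniquely of the form $v=v'+ke_i$ with $v'\perp e_i$ and $0\ne v'\in T_{n-2k^2,\mu}$. This gives the first term. The points of type (b) are even and have multiplicity one, which gives the second.

Over $\Delta$ we use Proposition \ref{prop:nonsimple}. The divisor of $(\alpha-\beta)^2$ has degree $2\min(a,b)$ on the branches belonging to $(z,a,b)$, except that the degree is $2(a-1)$ when the diagonal is omitted. Halving gives the last two terms.
\end{proof}

For the second computation, let $\Sigma\subset R$ be the closure of the set of points $y$ of smooth fibers with $2y=s_\xi$. It has degree $4$ over $\P^1$. Let $V'$ be the normalized double cover of $\wt V$ on which one ramification point of the bisection is chosen. Evaluating $P$ at that point gives maps
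\[
V'\to\Sigma\to\P^1.
\]
The composition is nonconstant on each component, by \S\ref{ss:elliptic}. Its fiber over $\tau_i$ pushes forward to $f^*\ell_i$, so it has degree $d(n)$.

In the Tate uniformization near $N_i$, let $w_\xi$ be the unit representing $s_\xi$. Then $\Sigma$ is given by $w^2=w_\xi\kappa^j$. Even $j$ gives two branches transverse to $N_i$ at smooth points. Odd $j$ gives one branch of degree two through the node.

\begin{lem}\label{lem:parity}
A point of $V'$ over $\tau_i$ maps to a smooth point of $N_i$ if and only if its image in $\wt V$ is even.
\end{lem}

\begin{proof}
For a nearby bisection, represent $P$ by a meromorphic function $w$ on an $\iota$-invariant region that contains the chosen ramification point and the two points over $\tau_i$. This region is $C_0$ if we are over $\Delta$, and a disc otherwise. The trace condition reads $w\cdot\iota^*w=w_\xi\kappa^j$, where $j$ is the sum of the orders of $w$ at those two points. At the ramification point it becomes $w^2=w_\xi\kappa^j$. So we need the parity of $j$.

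Over $\Delta$ we have $j=a-b$. Otherwise $j$ is the winding number of $w$ on the boundary of the disc. Modulo $2$, this equals the winding number for the limit section $P_0$ of $X_\fb$, which is odd exactly when $P_0$ meets $e_i$. The class of $P$ differs from that of $P_0$ by vertical curves, and these meet $e_i$ evenly. Hence $j\equiv(v,e_i)\pmod 2$.
\end{proof}

\begin{prop}\label{prop:even2}
$d_\ev(n)+6\sq(n)=\big(\frac12\cA-\frac\delta8\vartheta_-^{12}\big)[n]$ for $n\ge1$.
\end{prop}

\begin{proof}[Proof for $L$ ordinary]
Since $R$ has no $2$-torsion section, the monodromy on $2$-torsion points contains an element of order three. So $\Sigma$ is irreducible unless it contains a section, and that happens only if $\xi\in2\Lambda$. Thus $V'\to\Sigma$ has degree $d(n)/4$. Lemma \ref{lem:parity} gives $d_\ev(n)=d(n)/2$, and Corollary \ref{cor:counts} concludes.
\end{proof}

\subsection{The Weierstrass case}

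Take $\xi=0$ and put $h=n/2$, so that $L=2Z+hF$. Now $\Sigma$ is the union of $Z$ and an irreducible trisection. Let $d_Z$ be the degree of the part of $V'$ mapping to $Z$. By Lemma \ref{lem:parity}, $d_\ev=d_Z+\frac13(d-d_Z)$. With $\tilde d=d+6\sq$ and $\tilde d_Z=d_Z+6\sq$, this reads
\begin{equation}\label{eq:dev}
d_\ev+6\sq=\tfrac12\tilde d+\tfrac16(4\tilde d_Z-\tilde d).
\end{equation}

The section $P$ satisfies $\iota P=-P$. Its intersections with $Z$ therefore come in pairs away from the two ramification points, and have odd multiplicity if they occur at one of those points. Since $P\cdot Z=h-2$, the number of ramification points at which $P$ vanishes is congruent to $h$ modulo $2$.

\begin{lem}\label{lem:heven}
If $h$ is even, then $4\tilde d_Z=\big(DE_4-E_2(q^2)E_4\big)[h/2]$.
\end{lem}

\begin{proof}
Here $P$ vanishes at both ramification points or at neither. We claim that it vanishes at both exactly when $v\in2T^\vee$. If $v\in2T^\vee$, then $P=P_1-\iota P_1$ for some section $P_1$, and $P$ vanishes at both. Conversely, the cocycle $\iota\mapsto P$ defines a torsor under the generic fiber of $R$. If $P$ vanishes at a ramification point, it is locally $P_1-\iota P_1$ with $P_1=\exp(\frac12\log P)$. So if it vanishes at both, the torsor is everywhere locally trivial. The Tate--Shafarevich group of $R$ is its Brauer group, which is zero. Hence $P=P_1-\iota P_1$ globally, proving the claim.

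Thus $d_Z$ is the total degree of the curves $\wt V_{n/4,\mu'}$ for all $\mu'$. Apply Corollary \ref{cor:counts} and $\sum_{\mu'}\Theta_{\mu'}=E_4$.
\end{proof}

Define integers $\psi(h)$ by $\sum\psi(h)q^h=q\prod_{j\ge1}(1-q^{2j})^{12}$.

\begin{lem}\label{lem:hodd}
If $h$ is odd, then $2\tilde d_Z-\tilde d=6\psi(h)$.
\end{lem}

\begin{proof}
We use the modularity theorem of Kudla--Millson and Borcherds \cite{KM}, \cite[Theorem 4.5]{Borcherds} in the following form. Let $K$ be an even lattice of signature $(2,10)$. For $\zeta\in K^\vee/K$, let $\mathrm H_{h,\zeta}=\sum v^\perp$, summed over $v\in K+\zeta$ with $v^2=-h$. Then the classes $[\mathrm H_{h,\zeta}]$, in the rational cohomology of the quotient of the period domain by the stable orthogonal group, are the coefficients of $q^{h/2}$ in a holomorphic modular form of weight $6$ for the Weil representation of $K^\vee/K$. Its constant term is supported at $\zeta=0$.

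For $(p_1,p_2)\in\P^1\times\P^1$ off the diagonal, let $Y$ be the quadratic twist of $R$ at $p_1,p_2$, that is, the minimal resolution of $X/(-\iota)$. Off the lines it is a K3 surface whose reducible fibers are two of type $I_0^*$. It has no torsion sections, since these would have order a power of two and $R$ has no $2$-torsion. Let $K$ be the orthogonal complement of its trivial lattice $U\oplus D_4(-1)^2$. Then $K^\vee/K=A_1\oplus A_2$, with one copy of the discriminant form of $D_4$ for each $p_j$.

The Hodge classes in $K^\vee$ are the sections of $Y$, that is, the sections $P$ of $X$ of trace zero. Such a class has norm $-h$, and its component in $A_j$ is zero exactly when $P$ vanishes over $p_j$. The rational variations of Hodge structure $K_\Q$ and $T_\Q$ are isomorphic, so $(*)$ applies to the periods of $Y$. Along $p_1=\tau_i$ the first fiber becomes $I_1^*$, and $D_4$ is enlarged to $D_5$. So the classes that are Hodge along this line are the multiples of a vector of norm $-1$ with nonzero class in $A_1$.

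Let $\chi=\mathbf 1_{A_1}-\mathbf 1_{A_2}$, a function on $K^\vee/K$. It is supported on classes of odd norm. Since $A_1^\perp=A_2$, its Fourier transform is $-\chi$. So $\chi$ spans a one-dimensional subrepresentation of the Weil representation, on which $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts by $-1$. Put $\mathrm H_h=\sum_\zeta\chi(\zeta)\mathrm H_{h,\zeta}$. Then $\sum[\mathrm H_h]q^{h/2}$ transforms like $q^{1/2}\prod(1-q^j)^{12}$, and the quotient of the two is a holomorphic form of weight zero. Therefore
\[
[\mathrm H_h]=\psi(h)[\mathrm H_1].
\]
This relation descends to the quotient by the larger group preserving $A_1$. We pull it back by the period map of $Y$.

On the complement of the diagonal in $\P^1\times\P^1$, the degree of a divisor over the second factor minus its degree over the first depends only on its rational cohomology class. Consider the part of $\frac12\mathrm H_h$ with $\chi=1$. It pulls back to $\wt V$, with $p_2$ the branch point over which $P$ vanishes. If $h$ is a square, we must add the twelve lines $p_1=\tau_i$, each with multiplicity $\frac12$ because $\Pi_{e_i}$ is a unit times $u_i$. The difference of degrees is
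\[
d_Z-(d-d_Z)+6\sq=2\tilde d_Z-\tilde d.
\]
The part with $\chi=-1$ is the negative of the transpose and contributes the same amount. For $h=1$ we have $d=0$, so the displayed value is $6$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even2} for $L$ Weierstrass]
By Corollary \ref{cor:counts}, $\tilde d$ is the coefficient of $q^h$ in $(DE_4)(q^2)-\frac14E_2(q)E_4(q^2)$. The even part of $E_2$ is $3E_2(q^2)-2E_2(q^4)$. So Lemmas \ref{lem:heven} and \ref{lem:hodd} give
\begin{align*}
-\tfrac34+\sum_{h\ge1}(4\tilde d_Z-\tilde d)q^h
={}&-\tfrac34E_4(q^2)\big(2E_2(q^4)-E_2(q^2)\big)\\
&+6E_4(q^2)\sum_{h\text{ odd}}\sigma_1(h)q^h+12\sum_h\psi(h)q^h.
\end{align*}
The right side is a modular form of weight $6$ for $\Gamma_0(4)$ beginning $-\frac34+18q-198q^2+1320q^3$. The same is true of $-\frac34\big(\sum_k(-q)^{k^2}\big)^{12}$, and four coefficients determine such a form. Replacing $q$ by $q^2$, we get $4\tilde d_Z-\tilde d=-\frac34\vartheta_-^{12}[n]$. Substitute this in \eqref{eq:dev}.
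\end{proof}

\subsection{Proof of the genus formula}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
The series $\frac12\cA-\frac\delta8\vartheta_-^{12}$ has constant term $-\frac\delta4$. Comparing Lemma \ref{lem:even1} with Proposition \ref{prop:even2} gives
\[
\vartheta_+\cN=\vartheta_+\sum_n\nu(n)q^n+\delta\Big(-\tfrac14+\tfrac52(\vartheta_+-1)+\tfrac{11}4(\vartheta_+-1)^2\Big).
\]
The bracket equals $\vartheta_+(\frac{11}4\vartheta_+-3)$. Hence, for $n\ge1$ and every line $\ell_i$,
\begin{equation}\label{eq:nu}
\nu(n)=\big(\cN-\tfrac{11\delta}4\vartheta_+\big)[n].
\end{equation}
Insert this, the value of $\gamma(n)$ and Corollary \ref{cor:counts} into Proposition \ref{prop:adjunction}. The coefficient of $\delta\vartheta_+$ is $-\frac{27}2+\frac32+\frac{33}2+\frac{33}2=21$, and the other terms are as stated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growth}]
By \S\ref{ss:forms}, $\frac12\cA+\frac16E_2(q^8)\Theta$ is modular, since the coefficients of $E_2\Theta$ cancel: $\frac1{24}-\frac1{16}+\frac1{48}=0$. By \eqref{eq:hurwitz}, it follows that $\vartheta_+(\cN-2\cH\Theta)$ is a modular form of weight $6$. As $\vartheta_+$ has no zeros in the upper half plane, $\cN-2\cH\Theta$ is holomorphic there and transforms with weight $\frac{11}2$. Its coefficients grow polynomially, by \eqref{eq:nu} and $0\le\nu(n)\le d(n)$. So it is holomorphic at the cusps, and its coefficients are $O(n^{9/2})$.

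Next, $\Theta[j]=O(j^3)$, while $\sum_{m\le n}H(m)$ and $\sum_{ab\le n}\gcd(a,b)$ are $O(n^{3/2})$. Therefore $\nu(n)$ and $\cusp(n)$ are $O(n^{9/2})$. Also $\gamma(n)$ and $c$ are $O(n^{1/2})$. Proposition \ref{prop:adjunction} now gives
\[
p=\tfrac94\cA[n]+O(n^{9/2}),
\]
and \eqref{eq:A} yields the stated asymptotics.

Finally, let $R_0$ be any rational elliptic surface. Deform its Weierstrass equation to a general one and resolve simultaneously. The bundle $L$ extends, with the same genus and type. A general member of any component of $V(R_0,L)$ is free, so it deforms to the nearby surfaces. Thus every component of $V(R_0,L)$ lies in the limit of the nearby Severi curves. After semistable reduction, the curves $\wt V$ specialize to a nodal curve mapping onto this limit. Distinct components of $V(R_0,L)$ are dominated by distinct components of the nodal curve. The sum of their geometric genera is therefore at most the general value of $p$.
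\end{proof}

\end{document}
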